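\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\cEnd}{\mathcal End}
\newcommand{\cHom}{\mathcal Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
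\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Tannaka dual groups and short resolutions]{Tannaka dual groups of stable vector bundles with short resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Tannaka dual (holonomy) groups of stable vector bundles of homological dimension at most $N/3$ on $\PP^N$ in characteristic $0$. Up to a twist, every such bundle is a tensor product of Schur functors of bundles whose group is the full special linear group. In particular, for $N\geq 3$ a stable kernel bundle of rank $r$ has group $\SL_r$ unless it is a twisted symmetric power of a syzygy bundle. This proves a conjecture of A.~Kaid and R.~Kasprowitz. We also show that $\SL_r$ and $\Sp_r$ are the only groups of stable syzygy bundles, and that exceptional groups do not occur for monads of length at most $N/3$. The results extend to all arithmetically Cohen-Macaulay smooth varieties and, for linear complexes, to all smooth projective varieties. The main step lifts the Lie algebra of the Tannaka dual group to a Lie superalgebra which contains the differential of the complex.
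\end{abstract}

\maketitle

Mathematics Subject Classification (2020): primary: 14J60; secondary: 13D02, 17B10, 18M25

Keywords: stable vector bundle, kernel bundle, syzygy bundle, Tannaka duality, holonomy group, Lie superalgebra

\section{Introduction}

A slope-stable vector bundle $\cE$ on a smooth projective variety determines a reductive group, its Tannaka dual group or holonomy group, which governs the decomposition of all tensor powers of $\cE$ into stable summands. We work over an algebraically closed field $K$ of characteristic $0$. For a bundle of degree $0$ on $\PP^N$, $N\geq2$, this group is a connected semisimple subgroup $G_\cE\subseteq\SL(\cE_x)$. In Section~\ref{background} we extend the definition to arbitrary degree, in such a way that twisting does not change $G_\cE$. V.~Balaji and J.~Koll\'ar \cite[Principle 3]{BK} proposed that the group should be large unless there is a geometric reason for it to be small. In this paper we determine all such reasons for bundles with a short resolution by \emph{splitting bundles}, that is, by direct sums of line bundles $\cO(a)$.

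The first case is that of the \emph{kernel bundles}, defined by exact sequences
\[
0\longrightarrow\cE\longrightarrow\bigoplus_{i=1}^n\cO(a_i)\longrightarrow\bigoplus_{j=1}^m\cO(b_j)\longrightarrow0 .
\]
Their duals have homological dimension at most one and include all Steiner bundles. For $m=1$ and $b_1=0$ one obtains the \emph{syzygy bundle} $\Syz(f_1,\dots,f_n)$ of forms without common zeros; we always take these forms of positive degree. The following two results are known about the groups of such bundles.

\begin{theorem}[Kasprowitz]\label{kasprowitz}
If $\cE$ is a stable kernel bundle of rank $N$ and degree $0$ on $\PP^N$, then every almost simple factor of $G_\cE$ has type $A$.
\end{theorem}

\begin{proof}
See \cite[Lemma 4.4 and Proposition 5.3]{Kas}.
\end{proof}

\begin{theorem}[Kaid-Kasprowitz]\label{kk}
There are stable syzygy bundles on $\PP^2$ of ranks $4$ and $6$ with groups $\Sp_4$ and $\Sp_6$.
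\end{theorem}

\begin{proof}
See the computations in \cite[Examples 5.6 and 5.7]{KK}.
\end{proof}

It is conjectured in \cite{Kas} and \cite[Section 5]{KK} that the group in Theorem~\ref{kasprowitz} is always $\SL_N$. Moreover, \cite[Remark 5.8]{KK} asks for stable syzygy bundles with a group other than $\SL_r$ or $\Sp_r$. Our first result proves the conjecture, treats kernel bundles of every rank, and shows that the requested syzygy bundles do not exist.

\begin{theorem}\label{mainkernel}
Let $\cE$ be a stable kernel bundle of rank $r\geq2$ on $\PP^N$.
\begin{enumerate}
\item If $N\geq3$, then either $G_\cE=\SL_r$, or $\cE\cong(S^k\cF)(t)$ for a stable syzygy bundle $\cF$ and some $k\geq2$. In the second case $G_\cE$ is the image of $\SL(\cF_x)$.
\item If $r=N$, then $G_\cE=\SL_N$.
\item If $\cE=\Syz(f_1,\dots,f_n)$, then $G_\cE=\Sp_r$ when $N=2$ and the ideal $(f_1,\dots,f_n)$ is Gorenstein, and $G_\cE=\SL_r$ in all other cases.
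\end{enumerate}
\end{theorem}

No genericity is assumed. Part (1) is the case $h=1$ of our main theorem. The \emph{homological dimension} of $\cE$ is the projective dimension of the module $\bigoplus_kH^0(\PP^N,\cE(k))$. We write $S_\lambda$ for the Schur functor of a partition $\lambda$ and $\ell(\lambda)$ for the number of its rows.

\begin{theorem}\label{mainschur}
Let $\cE$ be a stable bundle of rank at least $2$ and homological dimension $h\leq N/3$ on $\PP^N$. Then
\[
\cE\cong(S_{\lambda_1}\cF_1\otimes\dots\otimes S_{\lambda_s}\cF_s)(t),\qquad \ell(\lambda_1)+\dots+\ell(\lambda_s)\leq h,
\]
for nonzero partitions $\lambda_i$ and stable bundles $\cF_i$ of ranks $r_i$ with $G_{\cF_i}=\SL_{r_i}$. The group $G_\cE$ is the image of $\prod_i\SL_{r_i}$ acting on $\bigotimes_iS_{\lambda_i}K^{r_i}$. Conversely, every such representation with $\sum_i\ell(\lambda_i)\leq h$ and all $r_i\geq N$ occurs for a stable bundle of homological dimension at most $h$.
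\end{theorem}

If intermediate cohomology is allowed at both ends, then symplectic and orthogonal groups are no longer excluded, but the exceptional groups still are.

\begin{theorem}\label{mainclassical}
Let $a,b\geq0$ be integers with $3(a+b)\leq N$. Let $\cE$ be a stable bundle on $\PP^N$ with $H^i(\PP^N,\cE(k))=0$ for $a<i<N-b$ and all $k$. Then $G_\cE$ has no factor of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$.
\end{theorem}

For $h=1$ the bound $N\geq3h$ is optimal, by Theorem~\ref{kk}. We do not know the optimal bound for larger $h$; see Question~\ref{question}.\medskip

Section~\ref{background} collects what we need on Tannaka duality and Lie superalgebras. The main external input is V.~Kac's classification of Lie superalgebras with nondegenerate Killing form.\medskip

In Section~\ref{monads} we compare morphisms of bundles with morphisms of the complexes that represent them. Arguments of this kind go back to G.~Horrocks \cite{Hor}. They were applied to exterior and tensor powers of kernel bundles in \cite{BS} and \cite{Kas}, in order to prove that certain sections vanish.\medskip

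Section~\ref{super} contains the main construction. The Lie algebra of $G_\cE$ is described by a tensor with two inputs and two outputs, subject to identities with three inputs and three outputs. For $N\geq3h$ the tensor and the identities pass to the graded vector space of generators of the complex, where they define a Lie superalgebra. A graded version of D.~Luna's slice argument \cite{Luna} then moves the differential into this superalgebra. The bundle is recovered fibrewise by the functor of M.~Duflo and V.~Serganova \cite{DS}. Actions of Lie superalgebras on particular resolutions, such as those of determinantal ideals, have been studied before; see \cite{Sam} and the references there. Here the superalgebra is produced from stability.\medskip

In Section~\ref{resolutions} we show that, for a resolution, only special linear superalgebras and their Schur modules can appear. The final section treats kernel bundles and syzygy bundles and constructs the examples required for Theorem~\ref{mainschur}.

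\section{Theoretical background -- Tannaka duality and Lie superalgebras}\label{background}

Let $X$ be a smooth connected projective variety of dimension $N\geq2$ over $K$, with an ample line bundle $\cO(1)$ and a point $x\in X(K)$. Stability means slope stability for a fixed polarization, which need not be $\cO(1)$. Tensor products of polystable bundles are polystable \cite[Theorem 3.2.11]{HL}. The polystable bundles of degree $0$ form a semisimple neutral Tannaka category with fibre functor $\cC\mapsto\cC_x$; see \cite[Section 5]{KK} and \cite{DM}.

Let $\cE$ be stable and put $V=\cE_x$. Let $\mathfrak B$ be the Tannaka subcategory generated by $\cEnd(\cE)$, and let $\Gamma$ be its dual group. It is reductive and acts faithfully on $\End(V)$ by algebra automorphisms, so $\Gamma\subseteq\PGL(V)$. We denote its Lie algebra by $\fg\subseteq\fsl(V)$, and we define $G_\cE\subseteq\SL(V)$ as the connected subgroup with Lie algebra $\fg$. Passing to $\cE^*$ replaces $V$ by the dual representation.

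If $X=\PP^N$ and $\deg\cE=0$, the dual group of the category generated by $\cE$ itself is connected and semisimple \cite[Lemma 5.2]{KK}, so it equals $G_\cE$. If $G_\cE=\SL(V)$, then every nonzero $S_\lambda\cE$ is stable, since it is polystable and has only scalar endomorphisms.

\begin{lemma}\label{square}
If $G\subseteq\SL(V)$ is connected and semisimple and $S^2V$ is irreducible, then $G=\SL(V)$ or $G=\Sp(V)$.
\end{lemma}

\begin{proof}
This classical fact is the group-theoretic content of \cite[Proposition 5]{BK}.
\end{proof}

All Lie superalgebras and modules below are finite-dimensional. Tensor operations follow the Koszul sign rule, and $\str$ denotes the supertrace.

\begin{theorem}[Kac]\label{kac}
A Lie superalgebra with nondegenerate Killing form is a direct sum of simple ideals with nondegenerate Killing form. Each of them is a simple Lie algebra, an algebra $\fsl(U)$ with $U$ of nonzero superdimension, an orthosymplectic algebra $\osp(U)$, or one of $F(4)$ and $G(3)$.
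\end{theorem}

\begin{proof}
See \cite[Sections 2.3 and 2.4]{Kac}.
\end{proof}

The algebras $F(4)$ and $G(3)$ have dimensions $(24|16)$ and $(17|14)$. Their even parts have types $A_1\times B_3$ and $A_1\times G_2$.

Let $\xi$ be an odd element of a Lie superalgebra $\fs$ with $[\xi,\xi]=0$. For an $\fs$-module $M$ put $H_\xi(M)=\ker\xi/\im\xi$. This is a module over the Lie superalgebra $H_\xi(\fs)$. The functor $H_\xi$ commutes with tensor products and duals, and it preserves superdimensions and the supertraces of even maps commuting with $\xi$. The algebras $H_\xi(\fs)$ were computed in \cite{DS}. We include a proof of the part that we use.

\begin{lemma}\label{ds}
Let $\fs$ be simple with nondegenerate Killing form and let $\xi\neq0$. Suppose that $H_\xi(\fs)$ is purely even and semisimple.
\begin{enumerate}
\item All simple ideals of $H_\xi(\fs)$ are classical.
\item If $\fs$ is not of the form $\fsl(U)$ and $H_\xi(M)$ is purely even, then $H_\xi(M)$ is a self-dual $H_\xi(\fs)$-module.
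\end{enumerate}
\end{lemma}

\begin{proof}
Since $\xi\neq0$, the algebra $\fs$ is not a Lie algebra. Compatibility with tensor operations gives $H_\xi(\fsl(U))=\fsl(H_\xi(U))$ and $H_\xi(\osp(U))=\osp(H_\xi(U))$. For $F(4)$ and $G(3)$ the semisimple algebra $H_\xi(\fs)$ has dimension $8$ and $3$, so it is $\fsl_3$ and $\fsl_2$. This proves (1).

By Levi's theorem, $H_\xi(\fs)$ lifts to a subalgebra $\fl$ of the centralizer of $\xi$ in $\fs_{\rm even}$. For any such lift, the $\fl$-character of $H_\xi(M)$ is the difference of the characters of $M_{\rm even}$ and $M_{\rm odd}$. So it suffices to show that all $\fs_{\rm even}$-modules are self-dual over $\fl$. For $F(4)$ and $G(3)$ they are already self-dual over $\fs_{\rm even}$.

Let $\fs=\osp(U)$, and choose a graded complement $U'$ of $\im\xi$ in $\ker\xi=(\im\xi)^\perp$. It is nondegenerate, and we can take $\fl=\osp(U')$. The orthogonal complement of $U'$ is nonzero and $\xi$-acyclic, so both its even and its odd part are nonzero. Hence $\fl$ annihilates a nonisotropic vector in the orthogonal part of $U$. A semisimple element $z\in\fl$ is conjugate to $-z$ under $\mathbf O\times\Sp$. Composing with the reflection in that vector if necessary, we see that it is conjugate to $-z$ under $\mathbf{SO}\times\Sp$. Therefore $z$ and $-z$ have the same eigenvalues on every $\fs_{\rm even}$-module.
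\end{proof}

A \emph{bigraded space} is a finite-dimensional vector space $W=\bigoplus_{j,a\in\mathbb Z}W^{j,a}$. We call $j$ the \emph{degree} and $a$ the \emph{twist}, and we put $W^j=\bigoplus_aW^{j,a}$. The parity is the degree modulo $2$. A bigrading of a Lie superalgebra is \emph{inner} if it is the eigenspace decomposition for the adjoint action of two elements of bidegree $(0,0)$.

\begin{lemma}\label{inner}
If $\fs$ has an inner bigrading, then every simple $\fs$-module has a compatible bigrading, unique up to shift. Its endomorphisms, even or odd, are scalars.
\end{lemma}

\begin{proof}
The module is generated by a common eigenvector of the two elements which is homogeneous for the parity. So it is the sum of its common eigenspaces, the eigenvalues differ by integers, and the first eigenvalue determines the parity. Endomorphisms preserve the eigenspaces, so they are even, and Schur's lemma applies. The grading operators of two compatible bigradings differ by endomorphisms, hence by scalars.
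\end{proof}

\section{Monads and resolutions by splitting bundles}\label{monads}

Put $R=\bigoplus_{k\geq0}H^0(X,\cO(k))$ and let $R_+$ be its ideal of elements of positive degree. A bigraded space $W$ defines the graded splitting bundle
\[
W_X=\bigoplus_{j,a}W^{j,a}\otimes\cO(a).
\]
A section of $W_X$ is a finite sum $\sigma=\sum_{k\geq0}\sigma_k$ with $\sigma_k\in\bigoplus_jW^{j,k}\otimes R_k$. We call $\sigma_0$ its \emph{constant term}. Since $\cHom(W_X,W'_X)=\Hom(W,W')_X$, morphisms also have constant terms. These are compatible with composition and tensor products. The endomorphisms of $W_X$ with constant term zero form a nilpotent ideal.

A \emph{monad} for a vector bundle $\cE$ is a complex $P=(W_X,d)$, with $d$ of degree $1$, such that $\mathcal H^0(P)=\cE$ and all other cohomology sheaves vanish. We allow any number of terms. The \emph{length} of $P$ is the difference between the largest and the smallest degree occurring in $W$. A monad is a \emph{resolution} if $W^j=0$ for $j>0$.

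A monad is locally homotopy equivalent to its cohomology. Hence its differentials have constant rank, and $\mathcal H^0$ commutes with tensor products, duals, Schur functors and passage to fibres. Conversely, suppose that every fibre of a complex $(W_X,d)$ has cohomology in exactly one degree. By semicontinuity this degree is constant on $X$, and a shift of the complex is a monad.

A monad is \emph{minimal} if $d_0=0$. One can always achieve this by cancelling isomorphic summands in consecutive terms. A monad is \emph{linear} if $W^{j,a}=0$ for $a\neq j$. We call $X$ \emph{ACM} if $H^i(X,\cO(k))=0$ for $0<i<N$ and all $k$. Projective spaces, complete intersections and Fano varieties are examples. Finally, a monad is \emph{admissible} if it is minimal and if either $X$ is ACM or the monad is linear. Tensor products and duals of admissible monads are admissible.

\begin{lemma}\label{compare}
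Let $C$ be an admissible monad for $\cC$ with $C^j=0$ for $j<-p$.
\begin{enumerate}
\item If $p<N$, then every global section of $\cC$ lifts to a cycle in $H^0(X,C^0)$.
\item If $p\leq N$, then a cycle in $H^0(X,C^0)$ which induces the zero section of $\cC$ has constant term zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $H^i(X,C^j)=0$ for $j<0$ and $0<i<N$. In the linear case this is Kodaira's vanishing theorem. Consider the spectral sequence
\[
E_1^{j,i}=H^i(X,C^j)\Longrightarrow H^{i+j}(X,\cC).
\]
The edge map $E_2^{0,0}\to H^0(X,\cC)$ is surjective if $H^i(X,C^{-i})=0$ for all $i\geq1$, which holds for $p<N$. It is injective if $H^i(X,C^{-i-1})=0$ for all $i\geq1$, which holds for $p\leq N$. So a cycle as in (2) is a boundary, and its constant term vanishes by minimality.
\end{proof}

The next lemma deals with the component group of $\Gamma$. It is needed only if $X$ is not simply connected.

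\begin{lemma}\label{components}
Suppose that $\cC\in\mathfrak B$ has a minimal monad $C$ in degrees $[-p,p]$ with $p<N$. Then $(\cC_x)^\fg=H^0(X,\cC)$. In particular, if the stable bundle $\cE$ has a monad of length less than $N$, then $V$ is an irreducible $\fg$-module and $\fg$ is semisimple.
\end{lemma}

\begin{proof}
Let $\cF$ be the direct summand of $\cC$ with fibre $(\cC_x)^\fg$. We have to show that it is trivial. It comes from a representation of the finite group $\Gamma/\Gamma^0$, so it is trivial on a finite \'etale cover. Kodaira vanishing on this cover gives $H^i(X,\cF(-k))=H^i(X,\cF^*(-k))=0$ for $k>0$ and $i<N$.

Let $C_{>0}\subseteq C_{\geq0}\subseteq C$ be the subcomplexes formed by the summands of positive and of nonnegative twist. Since $p<N$, the vanishing gives
\[
\Hom(\cF,C/C_{\geq0})=0,\qquad\Hom(C_{>0},\cF)=0
\]
in the derived category. Hence the inclusion $\cF\to C$ lifts to $C_{\geq0}$, and the restricted projection $C_{\geq0}\to\cF$ factors through $C_{\geq0}/C_{>0}$. The latter is a complex of trivial bundles with zero differential. Taking $\mathcal H^0$, we see that $\cF$ is a direct summand of a trivial bundle, and so it is trivial.

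For $\cC=\cEnd(\cE)$ we get $\End(V)^\fg=K$. As $G_\cE\subseteq\SL(V)$ is reductive, the last assertion follows.
\end{proof}

\begin{lemma}[Horrocks]\label{horrocks}
Let $a,b\geq0$ with $a+b<N$. A bundle $\cE$ on $\PP^N$ with $H^i(\PP^N,\cE(k))=0$ for $a<i<N-b$ and all $k$ has a minimal monad in degrees $[-b,a]$.
\end{lemma}

\begin{proof}
Let $M$ be the canonical truncation in degrees $\leq a$ of the complex of $R$-modules $T=\bigoplus_k\mathbf R\Gamma(\PP^N,\cE(k))$. Its cohomology is finitely generated, and has finite length in positive degrees. So its minimal free resolution sheafifies to a monad for $\cE$ in degrees $\leq a$. The complex $T$ has no local cohomology at $R_+$, and the cone of $M\to T$ has $R_+$-torsion cohomology in degrees $\geq N-b$. Thus $M$ has depth at least $N+1-b$. By the Auslander-Buchsbaum formula for complexes, its minimal free resolution lies in degrees $\geq-b$.
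\end{proof}

\section{The Lie superalgebra of a stable bundle}\label{super}

In this section $\cE$ is a stable bundle of rank $r\geq2$ with an admissible monad $P=(W_X,d)$ of length $h\leq N/3$. Since $\cE$ does not split, we have $h\geq1$ and therefore $2h<N$. By Lemma~\ref{components}, $\fg$ is semisimple and $V$ is irreducible.

Put $A=\End(W)$. The complex $\cA=\cEnd(P)=(A_X,[d,\cdot\,])$ is a monad for $\cEnd(\cE)$ in degrees $[-h,h]$. The trace form of $V$ is nondegenerate on $\fg$. The orthogonal projection $\pi_V$ of $\End(V)$ onto $\fg$ is $\Gamma$-equivariant, so it is the fibre of an endomorphism $\pi_\cE$ of $\cEnd(\cE)$. By Lemma~\ref{compare}(1) with $p=2h$, this endomorphism lifts to a chain map $\Pi\colon\cA\to\cA$. Let
\[
\pi=\Pi_0\colon A\longrightarrow A
\]
be its constant term.

A \emph{formula of type} $(p,q)$ is an expression for a map $A^{\otimes p}\to A^{\otimes q}$, built by composition, tensor product and linear combination from the following maps: the multiplication, the unit, the supertrace, the element of $A\otimes A$ dual to the form $\str(ab)$, the permutations of factors, and $\pi$. A formula can also be evaluated on $\End(V)$, using $\pi_V$, and on $\cA$, using $\Pi$.

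\begin{lemma}\label{transfer}
A formula of type $(p,q)$ with $p+q\leq3$ which vanishes on $\End(V)$ also vanishes on $A$. A formula of type $(1,1)$ which is invertible on $\End(V)$ is also invertible on $A$.
\end{lemma}

\begin{proof}
The value of the formula on $\cA$ is a chain map whose constant term is the value on $A$. On cohomology this chain map induces a morphism in $\mathfrak B$ whose fibre at $x$ is the value on $\End(V)$. If that fibre is zero, then the morphism is zero. The complex $\cHom(\cA^{\otimes p},\cA^{\otimes q})$ lies in degrees $\geq-3h\geq-N$, so Lemma~\ref{compare}(2) proves the first assertion. For the second, apply the first to a polynomial relation with nonzero constant coefficient.
\end{proof}

\begin{theorem}\label{structure}
The image $\fs$ of $\pi$ is a bigraded Lie subsuperalgebra of $\fgl(W)$. After conjugating $d$ by a degree-preserving automorphism of $W_X$ with constant term $1$, the following hold.
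\begin{enumerate}
\item The Killing form of $\fs$ is nondegenerate and $W$ is a simple $\fs$-module.
\item The operators which define the degree and the twist on $W$ lie in $\fs\oplus K\cdot1$.
\item We have $d\in\fs^1\otimes R_+$.
\item The complex $\fs_X$ is a direct summand of $\cA$, and its cohomology is the summand of $\cEnd(\cE)$ with fibre $\fg$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the superalgebra.} By Lemma~\ref{transfer} we have
\[
\pi^2=\pi,\quad\str(\pi(a)b)=\str(a\pi(b)),\quad\pi(1)=0,\quad(1-\pi)[\pi a,\pi b]=0 .
\]
So $\fs$ is a subalgebra and $\pi$ is the orthogonal projection onto it. It is bigraded because $\pi$ has bidegree $(0,0)$. Note that $\str(1)=r$. Put
\[
\varepsilon(a)=r^{-1}\str(a)\cdot1,\qquad\hat\pi=\pi+\varepsilon,\qquad\hat\fs=\im\hat\pi=\fs\oplus K\cdot1,\qquad\fm=\ker\hat\pi .
\]
Since the form $\str(ab)$ is invariant, $\pi$ and $\hat\pi$ are $\hat\fs$-equivariant, and $[\hat\fs,\fm]\subseteq\fm$.

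Define a formula $\kappa$ of type $(1,1)$ by
\[
\str(\kappa(a)b)=\str_A\big(\operatorname{ad}(\pi a)\circ\operatorname{ad}(\pi b)\circ\pi\big).
\]
It satisfies $\kappa=\pi\kappa\pi$ and represents the Killing form of $\fs$. As $\fg$ is semisimple, $\kappa+1-\pi$ is invertible on $\End(V)$, and hence on $A$. Thus the Killing form of $\fs$ is nondegenerate.\smallskip

\emph{Step 2: simplicity.} Let $\sum_iu_i\otimes u^i\in\hat\fs\otimes\hat\fs$ be the tensor corresponding to $\hat\pi$. For $t\geq1$ consider the formula of type $(1,1)$
\[
\Theta_t(a)=\sum_{i_1,\dots,i_t}\pm\,u_{i_1}\cdots u_{i_t}\,\str(u^{i_t}\cdots u^{i_1}a),
\]
with signs given by the Koszul rule. We claim that it is invertible on $\End(V)$ for large $t$. The pair $(\fg,V)$ is defined over $\mathbb Q$, so we may check this over $\mathbb C$. There we can take for $u_i=u^i$ an orthonormal basis of $\fg\oplus\mathbb C\cdot1$ consisting of Hermitian matrices. Then $\Theta_t$ is positive semidefinite for the Hilbert-Schmidt product, and its image is spanned by the products $u_{i_1}\cdots u_{i_t}$. By Burnside's theorem these span $\End(V)$ for large $t$, which proves the claim.

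Hence $\Theta_t$ is invertible on $A$. So $\hat\fs$ generates the associative algebra $A$, and $W$ is simple. This proves (1).\smallskip

\emph{Step 3: a slice.} Let $\Omega=\sum_k\Omega_k$ be the cycle in $H^0(X,(\cA\otimes\cA)^0)$ which corresponds to $\Pi$ under the supertrace form. Its constant term $\Omega_0$ lies in $\fs\otimes\fs$ and is $\hat\fs$-invariant. We denote the adjoint action of $A$ on $A\otimes A$ by a dot. Define
\[
\beta\colon A\otimes A\to\fm,\quad\beta(a\otimes b)=[(1-\hat\pi)a,\pi b],\qquad\text{and}\qquad c(a)=\beta(a\cdot\Omega_0).
\]
The map $\beta$ is $\hat\fs$-equivariant, $\beta(\Omega_0)=0$, and $c$ vanishes on $\hat\fs$.

Evaluate the formula $c$ on $\End(V)$. For $a$ orthogonal to $\fg\oplus K\cdot1$ we get $c(a)=\sum_i[[a,v_i],v^i]$, where $(v_i)$ and $(v^i)$ are dual bases of $\fg$. This is the Casimir operator of the trace form. On each simple ideal of $\fg$ the trace form is a positive rational multiple of the Killing form, and $(\fg\oplus K\cdot1)^\perp$ contains no nonzero $\fg$-invariants. Thus $c+\hat\pi$ is invertible on $\End(V)$. By Lemma~\ref{transfer}, the map $c\colon\fm\to\fm$ is invertible.

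In particular, every $a\in A$ with $a\cdot\Omega_0=0$ lies in $\hat\fs$. Since $\Omega_0$ has bidegree $(0,0)$, this proves (2).

Extend $\beta$ and $c$ linearly over $R$. We now arrange that $\beta(\Omega)=0$. Suppose that $\beta(\Omega_j)=0$ for all $j<k$, where $k\geq1$, and put
\[
y=-c^{-1}\beta(\Omega_k)\in\fm^{0,k}\otimes R_k .
\]
Then $1+y$ is an automorphism of $W_X$. Conjugating $d$ and $\Omega$ by it leaves $\Omega_j$ unchanged for $j<k$ and replaces $\Omega_k$ by $\Omega_k+y\cdot\Omega_0$, which is killed by $\beta$. Only finitely many twists occur in $A\otimes A$, so we reach $\beta(\Omega)=0$ after finitely many steps.\smallskip

\emph{Step 4: the differential.} Write $d=d'+d''$ with $d'\in\hat\fs\otimes R_+$ and $d''\in\fm\otimes R_+$. Since $\Omega$ is a cycle, we have $d\cdot\Omega=0$. By equivariance, $\beta(d'\cdot\Omega)=[d',\beta(\Omega)]=0$. Hence $\beta(d''\cdot\Omega)=0$.

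If $d''_k$ were the first nonzero term of $d''$, then the $R_k$-component of this equation would read $c(d''_k)=0$, which is impossible. So $d''=0$. This gives (3), because $\hat\fs^1=\fs^1$.

It follows that $\pi$ is itself a chain endomorphism of $\cA$. By Lemma~\ref{compare}(1), the algebra of chain endomorphisms of $\cA$ surjects onto the endomorphism algebra of the polystable bundle $\cEnd(\cE)$, which is semisimple. The nilpotent ideal of chain maps with constant term zero therefore maps to zero. This ideal contains $\Pi-\pi$. So $\pi$ induces $\pi_\cE$, and (4) follows.
\end{proof}

By Theorem~\ref{kac} we can write $\fs=\fs_1\oplus\dots\oplus\fs_s$ with simple ideals $\fs_i$. By Theorem~\ref{structure}(2), each of them has an inner bigrading. Write $d=\sum_id^{(i)}$ with $d^{(i)}\in\fs_i^1\otimes R_+$. Then $[d^{(i)},d^{(i)}]=0$, so every bigraded $\fs_i$-module $M$ gives a minimal complex $(M_X,d^{(i)})$. If $P$ is linear, then degree and twist agree on $\fs$, and we always normalize the bigradings of Lemma~\ref{inner} so that they agree on simple modules too. With this convention all monads below are admissible.

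Trivialize the fibre of $\cO(1)$ at $x$, and put $\xi_i=d^{(i)}(x)$ and $\fg_i=H_{\xi_i}(\fs_i)$. By Theorem~\ref{structure}(4) we have $\fg=\bigoplus_i\fg_i$. In particular, each $\fg_i$ is purely even and semisimple.

\begin{corollary}\label{factors}
There are simple bigraded $\fs_i$-modules $W_i$ such that $P_i=((W_i)_X,d^{(i)})$ is a monad for a bundle $\cE_i$, and
\[
P\cong P_1\otimes\dots\otimes P_s,\qquad\cE\cong\cE_1\otimes\dots\otimes\cE_s .
\]
The fibre $V_i=H_{\xi_i}(W_i)$ of $\cE_i$ is an irreducible $\fg_i$-module of dimension at least $2$, and $\xi_i\neq0$. All simple ideals of $\fg$ are classical.
\end{corollary}

\begin{proof}
By Lemma~\ref{inner}, simple $\fs_i$-modules have only scalar endomorphisms. Hence, as for Lie algebras, the simple module $W$ is an outer tensor product of simple $\fs_i$-modules $W_i$. Their bigradings give that of $W$ up to a shift. By the K\"unneth formula, every fibre of $P_i$ has cohomology in exactly one degree. After shifting, the $P_i$ are therefore monads with tensor product $P$. Since $V=\bigotimes_iV_i$ is irreducible, so is each $V_i$.

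The algebra $\fs_i$ acts faithfully on $W_i$, so $\dim W_i\geq2$. Suppose that $\cE_i$ has rank $1$. Then the chain endomorphism $a\mapsto a-\str(a)\cdot1$ of $\cEnd(P_i)$ induces zero on cohomology. By Lemma~\ref{compare}(2) it vanishes on $\End(W_i)$, which contradicts $\dim W_i\geq2$.

If $\xi_i=0$, then $W_i=V_i$ is concentrated in degree $0$. Then $\cE_i$ is a splitting bundle and $\cE$ is decomposable, which is impossible. The last assertion now follows from Lemma~\ref{ds}(1).
\end{proof}

Together with Lemma~\ref{horrocks}, this proves Theorem~\ref{mainclassical}.

\section{Tannaka duality of bundles with short resolutions}\label{resolutions}

We now assume in addition that $P$ is a resolution. The top degrees of the $P_i$ are nonnegative and add up to $0$. So every $P_i$ is a resolution, of length at most $h$. In the next two propositions we fix one factor and drop the index $i$. Thus $\fs$ is simple, $W$ is a simple $\fs$-module in degrees $[-h,0]$, and $V=W^0/\xi W^{-1}$. The degrees of $\fs\subseteq\End(W)$ lie in $[-h,h]$.

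\begin{proposition}\label{typeA}
The superalgebra $\fs$ is of the form $\fsl(U)$.
\end{proposition}

\begin{proof}
Otherwise $V$ is self-dual, by Lemma~\ref{ds}(2). Let $M\subseteq W\otimes W$ be the generalized kernel of the Casimir operator of the Killing form of $\fs$. It is a bigraded direct summand, so $M_X$ is a monad in degrees $[-2h,0]$.

At every point $y\in X$, the Killing form of $\fs$ induces the Killing form of the Lie algebra $H_{d(y)}(\fs)$, which is therefore semisimple. Likewise, the Casimir operator induces the Casimir operator. So the cohomology of $M_X$ at $y$ is the space of invariants in $\cE_y\otimes\cE_y$. It is nonzero at $x$, hence $M\neq0$.

It follows that the action map $\fs_X\otimes M_X\to M_X$ induces zero on cohomology. It is a cycle in a monad in degrees $\geq-3h$, and it equals its constant term. By Lemma~\ref{compare}(2), $\fs$ acts trivially on $M$.

A nonzero homogeneous element of $M$ now gives an isomorphism $W^*\cong W$ of simple modules. So $P^*\cong P$ up to a shift and a twist. But $P$ has its cohomology in its highest degree, and $P^*$ has its cohomology in its lowest degree. Hence $P$ has length $0$, which contradicts $\xi\neq0$.
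\end{proof}

\begin{proposition}\label{schur}
After replacing $U$ by $U^*$ if necessary, there is a bigrading of $U$ such that $Q=(U_X,d)$ is a resolution of a vector bundle $\cF$, and $P\cong(S_\lambda Q)(t)$ for an integer $t$ and a nonzero partition $\lambda$ with $\ell(\lambda)<\rk\cF$.
\end{proposition}

\begin{proof}
\emph{Step 1: the complex $Q$.} Give $U$ a bigrading by Lemma~\ref{inner}. Since $U$ has nonzero superdimension, $\cEnd(Q)=\cO\oplus\fs_X$, and this is a monad. So every fibre of $Q$ has cohomology in exactly one degree. After a shift, which may reverse the parity of $U$, the complex $Q$ is a monad for a bundle $\cF$. Put $F=\cF_x$ and $m=\dim F$, so that $\fg=\fsl(F)$.

Let $-b\leq0\leq a$ be the lowest and the highest degree of $U$. Then $1\leq a+b\leq h$, since $\xi\neq0$ and $\Hom(U^{-b},U^a)\subseteq\fs$. We claim that
\begin{equation}\label{nogap}
\xi U^j\neq0\qquad\text{for }-b\leq j<a .
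\end{equation}
Otherwise the corresponding differential of $Q$ vanishes identically, because its rank is constant. Then $Q$ is the direct sum of two nonzero complexes, one of which is exact. This contradicts Lemma~\ref{compare}(2), applied to the identity of the exact summand.

Put $B^j=\xi U^{j-1}$ and choose decompositions
\[
U^0=B^0\oplus F\oplus C^0,\qquad U^j=B^j\oplus C^j\quad(j\neq0)
\]
such that $\xi F=0$ and $\xi\colon C^j\to B^{j+1}$ is bijective.\smallskip

\emph{Step 2: the top component of $W$.} Extend $W$ to a module over $\fgl(U)=\fs\oplus K\cdot1$ by letting $1$ act by a scalar, to be chosen later. Since $W$ is simple, its top component $Z=W^0$ is irreducible over $\fgl(U)^0=\bigoplus_j\fgl(U^j)$. Let $\alpha^j$ be its highest weight for $\fgl(U^j)$. This is a decreasing sequence of elements of $K$, where $u\geq v$ means that $u-v$ is a nonnegative integer.

For $y\in\fgl(U)^{-1}$ and $z\in Z$ we have $[\xi,y]z=\xi yz$. So the surjection $Z\to V$ annihilates $[\xi,\fgl(U)^{-1}]Z$. The space $[\xi,\fgl(U)^{-1}]$ consists of all chain endomorphisms of $(U,\xi)$ which induce zero on $F$. It contains
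\begin{enumerate}
\item[(i)] the spaces $\Hom(C^j,B^j)$, $\Hom(C^0,F)$ and $\Hom(F,B^0)$;
\item[(ii)] the diagonal copy of $\fgl(C^j)$ in $\fgl(C^j)\oplus\fgl(B^{j+1})$, for every $j$.
\end{enumerate}
The spaces in (i) form the nilradical of a parabolic subalgebra of $\fgl(U)^0$. The coinvariants of $Z$ under this nilradical form the irreducible module over the Levi subalgebra generated by the lowest weight vector. Its highest weights $\gamma^j$, $\lambda$ and $\mu^j$ for $\fgl(C^j)$, $\fgl(F)$ and $\fgl(B^j)$ are therefore obtained by cutting the decreasing sequences $\alpha^j$ as follows:
\[
\alpha^0=(\gamma^0,\lambda,\mu^0),\qquad\alpha^j=(\gamma^j,\mu^j)\quad(j\neq0).
\]
This module surjects onto $V$. Hence $V$ is the irreducible $\fgl(F)$-module of highest weight $\lambda$. By (ii), the modules of highest weights $\gamma^j$ and $\mu^{j+1}$ are dual to each other, that is,
\begin{equation}\label{dual}
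\text{the entries of }\mu^{j+1}\text{ are the negatives of the entries of }\gamma^j .
\end{equation}

\emph{Step 3: $Q$ is one-sided.} Let $-b<j<a$. The highest weight vector of $Z$ is killed by $\Hom(U^{j-1},U^{j+1})$, which has degree $2$. So it is a highest weight vector for the ordinary Lie algebra $\fgl(U^{j+1}\oplus U^{j-1})$, acting on the finite-dimensional space $W$. Consequently, every entry of $\alpha^{j+1}$ is $\geq$ every entry of $\alpha^{j-1}$.

By \eqref{nogap}, both $\gamma^j$ and $\mu^j$ are nonempty. Thus the first entry $u$ of $\alpha^j$ belongs to $\gamma^j$, and the last entry $v$ belongs to $\mu^j$. By \eqref{dual}, $-u$ is an entry of $\alpha^{j+1}$ and $-v$ is an entry of $\alpha^{j-1}$. So $-u\geq-v$, while also $u\geq v$. We conclude that
\begin{equation}\label{constant}
\alpha^j\text{ is a constant sequence for }-b<j<a .
\end{equation}
Since $\dim V\geq2$, the sequence $\lambda$ is not constant. Hence $a=0$ or $b=0$. Replacing $U$ by $U^*$ from the start if necessary, we may assume that $a=0$. Then $Q$ is a resolution and $\alpha^0=(\lambda,\mu^0)$.\smallskip

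\emph{Step 4: the highest weight.} Choose the scalar in Step 2 so that $\lambda_m=0$. Then $\lambda$ is a nonzero partition with fewer than $m$ rows, and the entries of $\mu^0$ are nonpositive integers. We show that they vanish.

We use the following standard consequence of Pieri's rule. On the tensor product of the irreducible $\fgl_n$-module of highest weight $\alpha$ with $K^n$, the operator $\sum_{p,q}e_{pq}\otimes e_{qp}$ has the eigenvalues $\alpha_i-i+1$, where $i$ runs through the indices with $i=1$ or $\alpha_{i-1}>\alpha_i$.

Let $\omega\in\fgl(U)\otimes\fgl(U)$ be the invariant tensor dual to the supertrace form. It acts as a chain endomorphism of $P\otimes Q$. The induced endomorphism of $\cE\otimes\cF$ has a constant characteristic polynomial $\chi$, since $X$ is projective. Its fibre at $x$ is the operator above on $V\otimes F$. So all roots of $\chi$ are integers $\geq1-m$. By the Cayley-Hamilton theorem and Lemma~\ref{compare}(2) with $p=2h$, we have $\chi(\omega)=0$ on $W\otimes U$.

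On the top component $Z\otimes U^0$, the tensor $\omega$ acts as the operator above for $\fgl(U^0)$. Suppose that $\mu^0\neq0$, and let $i\geq m+1$ be the first index with $\alpha^0_i<0$. Then $\omega$ has the eigenvalue $\alpha^0_i-i+1\leq-m-1$, which is not a root of $\chi$. This contradiction shows that $\mu^0=0$. By \eqref{dual} and \eqref{constant}, descending induction gives $\alpha^j=0$ for all $j<0$. Hence $Z\cong S_\lambda(U^0)$ as a $\fgl(U)^0$-module.\smallskip

\emph{Step 5: conclusion.} A simple graded $\fgl(U)$-module is determined by its top component, since it is the unique simple quotient of the module induced from that component. By Schur-Weyl duality for superspaces, every nonzero Schur module $S_\lambda U$ is simple over $\fgl(U)$; see \cite{Ser,BR}. Its top component here is $S_\lambda(U^0)$. So $W\cong S_\lambda U$. By Lemma~\ref{inner} the two bigradings agree up to a shift. This shift affects only the twist, because both top components have degree $0$.
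\end{proof}

We restore the indices and obtain the classification in its general form.

\begin{theorem}\label{general}
Let $\cE$ be a stable bundle of rank at least $2$ on $X$ with an admissible resolution $P$ of length $h\leq N/3$. Then there are stable bundles $\cF_i$ with admissible resolutions $Q_i$ of positive length, and nonzero partitions $\lambda_i$, such that
\[
P\cong(S_{\lambda_1}Q_1\otimes\dots\otimes S_{\lambda_s}Q_s)(t),\qquad\cE\cong(S_{\lambda_1}\cF_1\otimes\dots\otimes S_{\lambda_s}\cF_s)(t).
\]
We have $G_{\cF_i}=\SL(\cF_{i,x})$, the group $G_\cE$ is the image of $\prod_i\SL(\cF_{i,x})$, and $\sum_i\ell(\lambda_i)\leq h$.
\end{theorem}

\begin{proof}
The decomposition and the equality $\fg=\bigoplus_i\fsl(\cF_{i,x})$ follow from Corollary~\ref{factors} and the two propositions.

The bundle $\cEnd_0(\cF_i)$ of traceless endomorphisms is the cohomology of $(\fs_i)_X$. So it is the direct summand of $\cEnd(\cE)$ whose fibre is the simple ideal $\fg_i$. Hence it is stable, and its Tannaka dual group has Lie algebra $\fg_i$. A proper nonzero saturated subsheaf $\cF'\subset\cF_i$ of slope at least that of $\cF_i$ would give the subsheaf $\cHom(\cF_i/\cF',\cF')\subset\cEnd_0(\cF_i)$, of smaller rank and nonnegative degree. Therefore $\cF_i$ is stable, and $G_{\cF_i}=\SL(\cF_{i,x})$.

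By \eqref{nogap} there is a line $L\subseteq U_i^{-1}$. By Pieri's rule, $S_{\lambda_i}(U_i^0\oplus L)$ is the sum of the spaces $S_\nu(U_i^0)$, placed in degree $|\nu|-|\lambda_i|$, where $\nu$ arises from $\lambda_i$ by removing at most one box from each row. So $S_{\lambda_i}Q_i$ has length at least $\ell(\lambda_i)$. These lengths add up to $h$.
\end{proof}

\section{Tannaka duality of stable kernel bundles and syzygy bundles}\label{kernel}

Kernel bundles and syzygy bundles on $X$ are defined as in the introduction. We call a kernel bundle \emph{linear} if it is the kernel of a surjection $\cO^n\to\cO(1)^m$.

\begin{theorem}\label{kernelthm}
Let $N\geq3$ and let $\cE$ be a stable kernel bundle of rank $r\geq2$. Suppose that $X$ is ACM or that $\cE$ is linear. Then either $G_\cE=\SL_r$, or $\cE\cong(S^k\cF)(t)$ for a stable syzygy bundle $\cF$ and some $k\geq2$. In the second case $G_\cE$ is the image of $\SL(\cF_x)$.
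\end{theorem}

\begin{proof}
Apply Theorem~\ref{general} to $\cE^*$ with $h=1$. There is only one factor, and its partition has one row, so $W\cong S^kU$. If $k=1$, then $G_\cE=\SL_r$. Let $k\geq2$. The space $S^kU$ contains $S^{k-1}U^0\otimes U^j$ for every $j<0$. In degree $-2$ it also contains the tensor product of $S^{k-2}U^0$ with the ordinary exterior square of $U^{-1}$. Since $h=1$, we get $U=U^{-1}\oplus U^0$ and $\dim U^{-1}=1$. Thus the dual of $\cF_1$ is a twist of a syzygy bundle.
\end{proof}

Surfaces lie outside the range of Theorem~\ref{general}. For syzygy bundles we can use instead that the symmetric square of the dual again has a resolution of length one.

\begin{theorem}\label{syzygythm}
Let $\cE=\Syz(f_1,\dots,f_n)$ be stable of rank $r\geq2$. Suppose that $X$ is ACM or that all $f_i$ have the same degree. If $N\geq3$, then $G_\cE=\SL_r$. If $N=2$, then $G_\cE$ is $\SL_r$ or $\Sp_r$. On $\PP^2$ it is $\Sp_r$ if and only if $R/(f_1,\dots,f_n)$ is Gorenstein.
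\end{theorem}

\begin{proof}
The bundle $\cE^*$ has the resolution $\cO\to B_X$, $1\mapsto f=\sum_if_ie_i$, where $e_1,\dots,e_n$ is a basis of $B$. If all $f_i$ have the same degree, then replacing $\cO(1)$ by a power and twisting makes this resolution linear. So we may treat it as admissible in both cases.

For $N\geq3$ we have $W\cong S^kU$ as in the previous proof. Here $W^{-1}=S^{k-1}U^0\otimes U^{-1}$ is one-dimensional, so $k=1$.

Let $N=2$ and $I=(f_1,\dots,f_n)\subseteq R$. The classes of the $f_i$ in $I/R_+I$ are linearly independent, since otherwise a line bundle would split off from $\cE$. The bundle $S^2\cE^*$ has the resolution $B_X\to(S^2B)_X$ given by multiplication with $f$. By Lemma~\ref{compare}(1) with $p=1$, every endomorphism of $S^2\cE^*$ lifts to graded $R$-linear endomorphisms $T'$ of $B\otimes R$ and $T$ of $S^2B\otimes R$ such that
\[
T(f\cdot v)=f\cdot T'(v)\qquad\text{for all }v\in B .
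\]
Reducing modulo $R_+I$ and comparing the coefficients of the $f_i$ gives $T_0(e_iv)=e_iT'_0(v)$. In particular $e_iT'_0(e_j)=e_jT'_0(e_i)$ for all $i,j$. By unique factorization $T'_0$ is a scalar, and then $T_0$ is the same scalar.

So every endomorphism of $S^2\cE^*$ is the sum of a scalar and a nilpotent endomorphism. Since the bundle is polystable, its endomorphisms are scalars. By Lemma~\ref{components}, $\fg$ is semisimple and $S^2V^*$ is an irreducible $\fg$-module. Now Lemma~\ref{square} applies.

Finally, let $X=\PP^2$. The group is $\Sp_r$ exactly if $V\otimes V$ contains a $\fg$-invariant line. Such a line is unique, and the projection onto it is $\Gamma$-invariant. So this happens exactly if $\cE\otimes\cE$ has a direct summand of rank one, that is, if $\cE$ is self-dual up to a twist. As the $f_i$ generate $I$ minimally, this is equivalent to $R/I$ being Gorenstein, by \cite[Lemma 5.3]{KK}.
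\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainkernel}]
Parts (1) and (3) are contained in the last two theorems. Part (2) is clear for $N=2$. A syzygy bundle on $\PP^N$ has rank at least $N$, so for $k\geq2$ its $k$th symmetric power has rank at least $\binom{N+1}{2}>N$. Hence (2) follows from (1) for $N\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainschur}]
The classification is Theorem~\ref{general}. For the converse, let $r_i\geq N\geq3$ and $\lambda_i$ be given, and choose distinct large integers $d_i$. The syzygy bundle of $n$ general forms of degree $d$ on $\PP^N$, $N\geq3$, is stable for $N+1\leq n\leq\binom{N+d}{N}$; see \cite[Theorem 4.6]{MM} or \cite{Coa}. Let $\cF_i$ be the dual of such a bundle with $n=r_i+1$ and $d=d_i$.

By Theorem~\ref{syzygythm}, the Tannaka dual group of $\bigoplus_i\cEnd(\cF_i)$ is a subgroup of $\prod_i\PGL_{r_i}$ which surjects onto each factor. If it were a proper subgroup, Goursat's lemma would give $\cEnd(\cF_i)\cong\cEnd(\cF_j)$ for some $i\neq j$. This is impossible, since $\cEnd(\cF_i)$ has rank $r_i^2$ and second Chern class $(r_i+1)d_i^2$.

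So the polystable bundle $\bigotimes_iS_{\lambda_i}\cF_i$ has only scalar endomorphisms. It is therefore stable, and it has the required group. Each $\cF_i$ has a resolution $Q_i$ of length one whose term of degree $-1$ has rank one. By Pieri's rule, as in the proof of Theorem~\ref{general}, the resolution $\bigotimes_iS_{\lambda_i}Q_i$ has length $\sum_i\ell(\lambda_i)\leq h$. Since $h<N$, it remains exact on twisted global sections, so the homological dimension is at most $h$.
\end{proof}

\begin{example}
Let $X$ be any smooth projective variety of dimension at least $3$, polarized by a very ample line bundle $L$. The kernel $M_d$ of the evaluation map $H^0(X,L^d)\otimes\cO\to L^d$ is stable for $d\gg0$, by a theorem of N.~Rekuski \cite{Rek}. By Theorem~\ref{syzygythm}, for every $d$ for which $M_d$ is stable, all nonzero bundles $S_\lambda M_d$ are stable as well. The same conclusion holds for every stable Steiner bundle on $X$ which is not a higher symmetric power of a twisted dual syzygy bundle.
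\end{example}

The projector $\pi$ of Section~\ref{super} exists as soon as $2h<N$. The stronger bound $3h\leq N$ was used only for identities involving three tensor factors.

\begin{question}\label{question}
Does Theorem~\ref{mainschur} remain true for all stable bundles of homological dimension $h<N/2$ on $\PP^N$?
\end{question}

\end{document}
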